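\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\let\proof\relax
\let\endproof\relax
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\ex}{\operatorname{ex}}

\title{Flow Games with Public Arcs and General Capacities:\\A Dichotomy for the Nucleolus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Dichotomy for the Nucleolus of Flow Games}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Lu, Xiao and Fang showed that the nucleolus of a flow game with public arcs is computable in polynomial time when every capacity is one.
We determine how far this theorem extends.
If all capacities but at most one are integers and $h$ private arcs have capacity different from one, then the nucleolus can be computed in time $2^h$ times a polynomial.
The base $2$ is optimal under the Strong Exponential Time Hypothesis, and two public arcs of capacity $1/2$ make an otherwise simple game NP-hard.
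For any prescribed sets of private and public capacities, the problem is polynomial if there is a single private capacity and it divides every public capacity, and is NP-hard otherwise.
For games with a non-empty core, the same holds with ``divides'' replaced by ``is at most''.
Finally, every linear program reduces to the nucleolus of a simple flow game of linear size.
Hence the combinatorial algorithm asked for by Lu et al.\ would solve general linear programming.
\end{abstract}

\section{Introduction}\label{sec:intro}

A flow game describes how the owners of the arcs of a network share the profit of sending flow from a source to a sink.
Each private arc is a player, and the value of a coalition is the maximum flow through its own arcs and the public arcs, which are open to everyone.
The game is called simple if all capacities are one.
In this paper, we study what happens when the capacities differ, as they do in most communication and transport networks.

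The core consists of the allocations that give every coalition at least its value.
It may be empty in the presence of public arcs.
The nucleolus, due to Schmeidler~\cite{Sch69}, always exists and belongs to the core whenever the core is non-empty.
It is usually computed by the sequence of linear programs of Maschler et al.~\cite{MPS79}.
K\"onemann and Toth~\cite{KT20} and Ebert and Ellerbrock~\cite{EE26} reduce these programs to finding a coalition of minimum excess under one side constraint.

Flow games go back to Kalai and Zemel~\cite{KZ82a,KZ82b}.
For simple games without public arcs, Deng et al.~\cite{DFS09} compute the nucleolus in polynomial time, and Kern and Paulusma~\cite{KP09} give a combinatorial method.
Both papers prove NP-hardness for general capacities, but do not classify the capacities that cause it.

For simple games with public arcs, Reijnierse et al.~\cite{RMPT96} characterize the core, and Potters et al.~\cite{PRB06} compute the nucleolus when the core is non-empty.
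Lu, Xiao and Fang~\cite{LXF26} recently removed this assumption by using the ellipsoid method.
They ask under which conditions general capacities can be handled in polynomial time, and whether simple games with an empty core admit a combinatorial algorithm.

The main contribution of this work is a complete answer to the first question in terms of the capacities allowed.
We extend the theorem of~\cite{LXF26} to networks with at most one non-integer capacity, with running time $2^h$ times a polynomial, where $h$ counts the private arcs of non-unit capacity (Theorem~\ref{thm:alg}).
When the core is non-empty and $h=0$, we can also handle arbitrary rational public capacities that are at least one (Theorem~\ref{thm:bal}).
We then prove that, up to scaling, every choice of private and public capacities for which these theorems do not give polynomial time is NP-hard (Theorem~\ref{thm:dich}).
For instance, capacities $1$ and $2$ are hard even without public arcs.
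Neither the factor $2^h$ nor the bound of one non-integer capacity can be improved under standard assumptions (Theorem~\ref{thm:tight}).
As for the second question, we show that the nucleolus of a simple flow game is as hard to compute as a solution of an arbitrary linear program (Theorem~\ref{thm:lp}).

Section~\ref{sec:pre} collects definitions and known facts.
Section~\ref{sec:alg} contains the algorithms, and Section~\ref{sec:hard} the matching lower bounds.
Section~\ref{sec:lp} gives the reduction from linear programming.
Section~\ref{sec:conc} closes with open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Cooperative games and the nucleolus}

A \emph{cooperative game} $(N,v)$ is given by a finite set $N$ and a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$.
Write $x(S)=\sum_{i\in S}x(i)$.
An \emph{allocation} is a vector $x\in\mathbb R^N$ with $x(N)=v(N)$, and the \emph{excess} of a coalition $S$ is $\ex(x,S)=x(S)-v(S)$.
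The \emph{core} is the set of allocations with no negative excess, and the game is \emph{balanced} if its core is non-empty.
Let $\theta(x)$ list the excesses of the non-empty proper coalitions in non-decreasing order.
As in~\cite{EE26,LXF26}, the \emph{nucleolus} $\eta$ is the unique allocation that maximizes $\theta(x)$ lexicographically.
By uniqueness, $\eta$ treats interchangeable players equally.

\begin{lemma}\label{lem:nonneg}
If $v$ is monotone, then $\eta\geq0$.
\end{lemma}

\begin{proof}
Suppose that $\eta(i)<0$, so that $|N|\geq2$.
The first entry $\mu$ of $\theta(\eta)$ satisfies $\mu\leq\ex(\eta,\{i\})<0$.
If $i\notin S$, then $\ex(\eta,S)>\ex(\eta,S\cup\{i\})\geq\mu$.
Thus every coalition of excess $\mu$ contains $i$.
Moving a small amount from each other player to $i$ increases the minimum excess, a contradiction.
\end{proof}

We recall the scheme of Maschler et al.~\cite{MPS79}.
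A coalition $S$ is \emph{fixed} on a set $X$ if $x(S)$ is constant on $X$.
Start from a polyhedron $X_0$ of allocations that contains $\eta$.
Let $X_r$ be the set of points of $X_{r-1}$ that maximize the minimum excess over the coalitions not fixed on $X_{r-1}$.
After at most $|N|$ steps, $X_r=\{\eta\}$.
Solving these programs by the ellipsoid method gives the following result; see also~\cite{KT20,LXF26}.

\begin{proposition}[Ebert and Ellerbrock~{\cite[Section~2]{EE26}}]\label{prop:nz}
Let the values of $v$ be rational, of encoding length at most $\varphi$.
Suppose that an oracle, given $x\in\mathbb Q^N$ and a non-zero $a\in\mathbb Z^N$, returns a coalition $S$ that minimizes $\ex(x,S)$ subject to $a(S)\neq0$, together with its excess.
Then $\eta$ can be computed in time polynomial in $|N|$ and $\varphi$, counting each oracle call as one step.
\end{proposition}

\subsection{Flow games with capacities}

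Let $D=(V,E)$ be a directed network with source $s$, sink $t$ and positive rational capacities $c$.
Parallel arcs are allowed.
The arcs of a set $N\subseteq E$ are \emph{private}, and those of $N^0=E\setminus N$ are \emph{public}.
We assume that every $s$-$t$ path contains a private arc.
In the \emph{flow game} $(N,v)$, the value $v(S)$ is the maximum value of an $s$-$t$ flow that uses only $S\cup N^0$.
The game is \emph{simple} if $c\equiv1$.
We write $|f|$ for the value of a flow $f$.

Flow games are monotone, so $\eta\geq0$.
Parallel private arcs of equal capacity receive the same payoff in $\eta$.
Multiplying all capacities by a constant multiplies $\eta$ by that constant.

\section{Algorithms for the nucleolus}\label{sec:alg}

In this section, we prove two extensions of the theorem of Lu et al., which is the case $c\equiv1$ of the first one.
Subsection~\ref{sub:circ} solves a circulation problem with one side constraint.
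Subsection~\ref{sub:alg} turns it into the oracle of Proposition~\ref{prop:nz}, and Subsection~\ref{sub:bal} treats balanced games.

\begin{theorem}\label{thm:alg}
Suppose that all capacities but at most one are integers, and let $h$ be the number of private arcs whose capacity is not one.
Then the nucleolus can be computed in time $2^h$ times a polynomial in the input size.
\end{theorem}

\begin{theorem}\label{thm:bal}
Suppose that every private arc has capacity one, every public arc has rational capacity at least one, and the game is balanced.
Then the nucleolus can be computed in polynomial time.
\end{theorem}

\subsection{Circulations with a forbidden label}\label{sub:circ}

The next lemma is a variant of the minimum cost $L$-nontrivial flow theorem of~\cite{LXF26}.
The reduction to a residual cycle is theirs.
To find the cycle, we replace their product graphs by a shortest path argument in the style of Horton~\cite{Hor87}.

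\begin{lemma}\label{lem:circ}
Given a digraph with integer capacities, rational costs, integer labels $a$ on the arcs and an integer $\beta$, one can find in polynomial time a minimum cost integer circulation $g$ with $a^\top g\neq\beta$, or decide that there is none.
\end{lemma}

\begin{proof}
Compute a minimum cost integer circulation $g^0$ (see~\cite{AMO93}).
We are done unless $a^\top g^0=\beta$.
In the residual graph of $g^0$, reverse arcs carry negated costs and labels, and no cycle has negative cost.
For any integer circulation $g$, the difference $g-g^0$ is a sum of residual cycles.
If $a^\top g\neq\beta$, one of them has a non-zero label.
Hence it suffices to find a cheapest residual cycle with a non-zero label, and to augment $g^0$ by one unit along it.

Fix a shortest residual path $P_{uu'}$ whenever $u'$ is reachable from $u$, with $P_{uu}$ empty.
Call a closed walk a \emph{candidate} if it has the form $P_{ru}P_{ur}$, or the form $P_{ru}\,e\,P_{u'r}$ for a residual arc $e=(u,u')$.
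Let $C$ be a cycle with a non-zero label, with vertices $r=u_0,u_1,\ldots,u_k=r$ and arcs $e_1,\ldots,e_k$.
Then
\[
a(C)=\sum_{i=1}^{k}a(P_{ru_{i-1}}\,e_i\,P_{u_ir})-\sum_{i=1}^{k-1}a(P_{ru_i}P_{u_ir}).
\]
Each candidate on the right costs at most as much as $C$, and one of them has a non-zero label.
So we take a cheapest candidate with a non-zero label and decompose it into cycles.
One of these has a non-zero label, and it costs no more than the candidate.
If no such candidate exists, then no cycle has a non-zero label.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}\label{sub:alg}

\begin{proof}
We implement the oracle of Proposition~\ref{prop:nz} for given $x$ and $a$.
Let $H$ be the set of the $h$ private arcs of non-unit capacity.

First assume that all capacities are integers.
For each $T\subseteq H$, we optimize over the coalitions $T\cup S$ with $S\subseteq N\setminus H$.
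Delete $H\setminus T$, and add an arc $(t,s)$ of cost $-1$ and capacity $c(E)$.
Replace each $e=(u,u')\in N\setminus H$ by a path $u,e',e'',u'$ and an arc $(e'',e')$, all of capacity one.
The arc $(e',e'')$ has cost $x(e)$ and label $a(e)$.
All remaining costs and labels are zero.

For an integer circulation $g$, let $S=\{e\mid g(e',e'')=1\}$.
An arc $e\in S$ either carries a unit from $u$ to $u'$ or circulates it on the cycle $e',e''$.
Thus the integer circulations correspond to the pairs $(S,f)$ in which $f$ is an integer flow of non-negative value on $T\cup S\cup N^0$.
Such a circulation has cost $x(S)-|f|$ and label $a(S)$.
Lemma~\ref{lem:circ} with $\beta=-a(T)$ therefore minimizes $\ex(x,T\cup S)$ subject to $a(T\cup S)\neq0$.
We return the best of the $2^h$ answers.

Now let one arc have capacity $j+\vartheta$, where $j\in\mathbb Z$ and $0<\vartheta<1$.
Let $v^\downarrow$ and $v^\uparrow$ be the games in which this capacity is $j$ and $j+1$, respectively.
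By the max-flow min-cut theorem, the value of a coalition as a function of this capacity $\gamma$ is $\min\{k_1,k_2+\gamma\}$, where $k_1,k_2\in\mathbb Z\cup\{\infty\}$.
Distinguishing the cases $k_1\leq k_2+j$ and $k_1\geq k_2+j+1$ gives
\[
v(S)=\max\{v^\downarrow(S),\;v^\uparrow(S)-1+\vartheta\}.
\]
Hence the oracle for $v$ consists of one run of the above procedure for $v^\downarrow$ and one for $v^\uparrow$, with the same set $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bal}}\label{sub:bal}

We use the idea of essential coalitions~\cite{Hub80}.
A similar decomposition is applied to simple games with $v(N)=1$ in~\cite[Appendix~A]{LXF26}.

\begin{proof}
Let $\bar v$ be the game in which every public capacity is replaced by $|N|$.
By Theorem~\ref{thm:alg}, it suffices to show that $v$ and $\bar v$ have the same nucleolus.
An acyclic flow for $v$ carries at most $|N|$ on every arc, so $v\leq\bar v$.
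Moreover, $\bar v(S)$ is the maximum number of $s$-$t$ paths in $S\cup N^0$ of which no two share a private arc.

Call a coalition \emph{elementary} if it is a singleton or an inclusion-minimal coalition of positive value.
A minimal coalition $P$ of positive value satisfies $1\leq v(P)\leq\bar v(P)=1$.
Hence $v=\bar v$ on elementary coalitions.
Every $S$ can be partitioned into $\bar v(S)$ minimal coalitions of positive value and singletons of value zero.
If $P_1,\ldots,P_k$ are the parts, then
\begin{equation}\label{eq:parts}
x(S)-v(S)\geq x(S)-\bar v(S)=\sum_{i=1}^k\bigl(x(P_i)-v(P_i)\bigr).
\end{equation}
For $x$ in the core of $v$, all summands are non-negative.
Taking $S=N$ gives $v(N)=\bar v(N)$, and it follows that the two games have the same core.

Run the scheme of Maschler et al.\ for both games with this core as $X_0$.
If $S$ is not fixed on $X_{r-1}$, then some part $P_i$ is not fixed.
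By~\eqref{eq:parts}, its excess is at most that of $S$ in both games.
So in both games the objective of step $r$ is the minimum excess of a non-fixed elementary coalition.
By induction, the two runs produce the same sets $X_r$.
\end{proof}

\section{A dichotomy for capacities}\label{sec:hard}

In this section, we show that the results of Section~\ref{sec:alg} are best possible.
Fix sets $\mathcal A\neq\emptyset$ and $\mathcal B$ of positive rationals.
An \emph{$(\mathcal A,\mathcal B)$-game} is a flow game whose private capacities lie in $\mathcal A$ and whose public capacities lie in $\mathcal B$.

\begin{theorem}\label{thm:dich}
\begin{enumerate}[(i)]
\item The nucleolus of $(\mathcal A,\mathcal B)$-games is computable in polynomial time if $\mathcal A=\{a\}$ and $\mathcal B\subseteq a\mathbb Z$ for some $a$. Otherwise it is NP-hard to compute.
\item The nucleolus of balanced $(\mathcal A,\mathcal B)$-games is computable in polynomial time if $\mathcal A=\{a\}$ and $\mathcal B\subseteq[a,\infty)$ for some $a$. Otherwise it is NP-hard to compute.
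\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tight}
\begin{enumerate}[(i)]
\item Unless the Strong Exponential Time Hypothesis (SETH) fails, the factor $2^h$ in Theorem~\ref{thm:alg} cannot be replaced by $(2-\delta)^h$ for any $\delta>0$, even for integer capacities and no public arcs.
\item Computing the nucleolus is NP-hard when two public arcs have capacity $1/2$ and all other arcs have capacity one.
\end{enumerate}
\end{theorem}

In every reduction, the answer depends only on whether one given player receives zero.
Thus the lower bounds also hold for approximating a payoff within any multiplicative factor.
Subsection~\ref{sub:priv} deals with unequal private capacities, and Subsection~\ref{sub:pub} with fractional public capacities.
Subsection~\ref{sub:proofs} assembles the proofs.

\subsection{Games without public arcs}\label{sub:priv}

In \textsc{Set Splitting}, we are given a set $U$ and a family $\mathcal S$ of subsets of size at least two.
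We ask for a \emph{splitting}, that is, a set $X\subseteq U$ with $1\leq|C\cap X|\leq|C|-1$ for every $C\in\mathcal S$.
This problem is NP-complete~\cite{GJ79}.
Under SETH, it cannot be solved in time $(2-\delta)^{|U|}$ times a polynomial for any $\delta>0$~\cite{Cyg16}.

Fix coprime positive integers $p<q$.
Arcs of capacity $p$ are \emph{thin}, and arcs of capacity $q$ are \emph{thick}.
Choose $\alpha_1,\alpha_2,\alpha_3\in\{1,\ldots,q-1\}$ such that $\alpha_1p$, $\alpha_2p$ and $\alpha_3p$ have remainders $1$, $1$ and $q-1$ modulo $q$.
Let $\ell=\lceil(\alpha_1+\alpha_2+\alpha_3)p/q\rceil$.
Any two of the remainders sum to at most $q$, and all three sum to $q+1$.
Therefore
\begin{equation}\label{eq:round}
\sum_{1\leq i<j\leq3}\lceil(\alpha_i+\alpha_j)p/q\rceil=2\ell-1.
\end{equation}

Let $U'=U\cup\{y_1,y_2,y_3\}$ with three new elements.
The network has vertices $s,t,z$, vertices $w_u$ for $u\in U'$ and $w_C$ for $C\in\mathcal S$, and \emph{switches} $\sigma_+$, $\sigma_-$ and $\sigma_u$ for $u\in U'$.
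It has a set $Z$ of $\ell$ thick arcs $(z,t)$ and the following thin arcs:
\begin{itemize}
\item for $u\in U'$, the arcs $(\sigma_u,w_u)$, $(s,w_u)$, $(w_u,\sigma_+)$ and $(w_u,\sigma_-)$;
\item for $C\in\mathcal S$, the arcs $(\sigma_u,w_C)$ for $u\in C$, the arcs $(w_C,\sigma_+)$ and $(w_C,\sigma_-)$, and $|C|-2$ arcs $(w_C,t)$;
\item for $i=1,2,3$, exactly $\alpha_i$ arcs $(\sigma_{y_i},z)$.
\end{itemize}
The arcs at a switch are its \emph{ports}.
We complete the switches in one of two ways, where $d$ denotes the number of ports.
\begin{enumerate}[(a)]
\item Add one arc of capacity $dp$, from $s$ to $\sigma_u$ or from $\sigma_\pm$ to $t$.
\item Replace the switch by vertices $a_1,b_1,\ldots,a_d,b_d$, with $p$ thick arcs $(a_i,b_i)$ for each $i$ and one thin arc $(b_i,a_{i+1})$ for each $i<d$.
Attach the $i$-th port to $a_i$ if it enters the switch, and to $b_i$ if it leaves.
Add thin arcs $(s,a_i)$ and $(b_i,t)$ until exactly $q$ thin arcs enter $a_i$ and exactly $q$ leave $b_i$.
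\end{enumerate}
All arcs are private, and the network is acyclic.

Call $K\subseteq E\setminus Z$ \emph{Eulerian} if, at every vertex other than $s,t,z$, its entering and leaving arcs have the same total capacity.
The set $E\setminus Z$ is Eulerian, and hence so is the complement $\bar K=(E\setminus Z)\setminus K$ of an Eulerian set.
An Eulerian set contains either all or none of the arcs of a switch, counting the ports and the added arcs.
This is clear in~(a).
In~(b), coprimality forces all or none of the arcs at each $a_i$ and each $b_i$, and these vertices are connected.
We say accordingly that the switch is \emph{on} or \emph{off}.

\begin{lemma}\label{lem:split}
For either completion, the game is balanced, and an arc $e_Z\in Z$ has $\eta(e_Z)=0$ if and only if a splitting exists.
\end{lemma}

\begin{proof}
Saturating $E\setminus Z$ and sending the inflow of $z$ through $Z$ gives a flow.
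So $v(N)$ is the total capacity leaving $s$.
Choose $\pi\in\mathbb R^V$ with $\pi(s)=1$ and $\pi(z)=\pi(t)=0$ that strictly decreases along every arc outside $Z$.
For $e=(u,u')$, put $\Delta(e)=\pi(u)-\pi(u')$ and $x^0(e)=c(e)\Delta(e)$.
Every flow satisfies $|f|=\sum_ef(e)\Delta(e)$.
Thus, for a maximum flow $f$ of $S$,
\begin{equation}\label{eq:pot}
x^0(S)-v(S)=\sum_{e\in S}(c(e)-f(e))\Delta(e)\geq0,
\end{equation}
with equality for $S=N$.
Hence $x^0$ is in the core, and so is $\eta$.

Suppose first that no splitting exists, and let $K$ be Eulerian.
If exactly one of $\sigma_+,\sigma_-$ is on, then between $1$ and $|C|-1$ arcs of $K$ leave each $w_C$.
The elements of $U$ whose switches are on would then form a splitting.
If both are off, the condition at $w_u$ shows that every $\sigma_u$ is off, and $K=\emptyset$ follows.
If both are on, the same argument gives $\bar K=\emptyset$.

By~\eqref{eq:pot}, $\ex(x^0,S)=0$ implies that a maximum flow of $S$ saturates $S\setminus Z$, so that $S\setminus Z$ is Eulerian.
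If $S\setminus Z=E\setminus Z$, then more than $(\ell-1)q$ units enter $z$, and $S=N$.
Therefore every proper coalition of excess zero is a subset of $Z$.
Move a small amount from an arc outside $Z$ to each arc of $Z$.
All non-empty proper coalitions now have positive excess.
The same must hold for $\eta$, and so $\eta(e_Z)>v(\{e_Z\})\geq0$.

Suppose next that $X$ is a splitting.
For each $C\in\mathcal S$, fix $|C\cap X|-1$ of the arcs $(w_C,t)$.
For $I\subseteq\{1,2,3\}$, put $X_I=X\cup\{y_i\mid i\in I\}$.
Let $K_I$ consist of the fixed arcs, the arcs of the switches $\sigma_+$ and $\sigma_u$ for $u\in X_I$, and the arcs $(s,w_u)$ for $u\in U'\setminus X_I$.
This set is Eulerian.
The incidence vectors of $K_{\{1,2\}}$ and $K_{\{1,3\}}$ have the same sum as those of $K_{\{1\}}$ and $K_{\{1,2,3\}}$.
Hence the four Eulerian sets
\[
K_{\{1,2\}},\qquad K_{\{1,3\}},\qquad \bar K_{\{1\}},\qquad \bar K_{\{1,2,3\}}
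\]
cover every arc outside $Z$ exactly twice.
When saturated, they bring $(\alpha_1+\alpha_2)p$, $(\alpha_1+\alpha_3)p$, $(\alpha_2+\alpha_3)p$ and $0$ units to $z$.
Add to each set as few arcs of $Z$ as are needed to carry these units to $t$.
We obtain coalitions $S_1,\ldots,S_4$ of total value at least $2v(N)$.
By~\eqref{eq:round}, they use $2\ell-1$ arcs of $Z$ in total.
Since $\eta$ is in the core and is constant on $Z$,
\[
2v(N)\leq\sum_{i=1}^4\eta(S_i)=2v(N)-\eta(e_Z).
\]
Thus $\eta(e_Z)=0$.
\end{proof}

\subsection{Games with fractional public arcs}\label{sub:pub}

The previous construction cannot work when all private capacities are one and all public capacities exceed one, because of Theorem~\ref{thm:bal}.
We therefore use games with an empty core, built from the following objects.

A \emph{template} is an acyclic network with source $s$ and sink $t'$ that has two kinds of arcs.
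The public arcs have capacities in $\frac1p\mathbb Z$ for a positive integer $p$.
The \emph{links} $j$ have unlimited capacity and positive integer weights $w_j$.
We require that every $s$-$t'$ path contain exactly one link, that the maximum flow value $F$ be a positive integer, and that $\sum_jw_j=3F$.
A \emph{pattern} is an integer vector that is the restriction of a maximum flow to the links.

Put $M=2pF^2$.
The \emph{game of the template} is obtained by replacing each link $j$ by a bundle of $Mw_j$ parallel private arcs, and adding a bundle $Z$ of $3FM$ private arcs from $t'$ to a new sink $t$.
All private capacities are one.
Since $M\geq F$, we have $v(N)=F$.

\begin{lemma}\label{lem:temp}
An arc $e_Z\in Z$ has $\eta(e_Z)>0$ if and only if $w/3$ is a convex combination of patterns.
\end{lemma}

\begin{proof}
Call a non-negative allocation \emph{uniform} if it is constant on every bundle, and denote its values by $x_j$ and $x_Z$.
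The nucleolus is uniform.
A uniform allocation satisfies
\begin{equation}\label{eq:eff}
\sum_jw_jx_j+3Fx_Z=F/M.
\end{equation}
The coalition with $F$ arcs from every bundle has value $F$ and receives at most $F^2/M<1/p$.
Every coalition of smaller value has value at most $F-1/p$, and hence a larger excess.
So the minimum excess $\mu(x)$ is negative and is attained at a coalition of value $F$.

Let $\mathcal G$ be the finite set of vectors obtained by restricting a maximum flow to the links and rounding up.
A cheapest coalition of value $F$ has $F$ arcs of $Z$ and $g_j$ arcs of each bundle $j$, for some $g\in\mathcal G$.
Using~\eqref{eq:eff}, we obtain
\begin{equation}\label{eq:mu}
\mu(x)=\mu^*+\min_{g\in\mathcal G}\sum_jx_j\Bigl(g_j-\frac{w_j}3\Bigr),\qquad\text{where }\mu^*=\frac F{3M}-F.
\end{equation}

Suppose that $w/3$ is not a convex combination of patterns.
The entries of $w/3$ sum to $F$.
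The entries of any $g\in\mathcal G$ sum to at least $F$, with equality only if $g$ is a pattern.
Hence no convex combination of $\mathcal G$ is componentwise at most $w/3$.
By separation, there is $y\geq0$ with $y^\top(g-w/3)>0$ for all $g\in\mathcal G$.
If $\eta_Z>0$, we can add a small positive multiple of $y$ to $(\eta_j)_j$ and decrease $\eta_Z$ to maintain~\eqref{eq:eff}.
This increases~\eqref{eq:mu}, a contradiction.

Conversely, suppose that $w/3$ is a convex combination of patterns.
Then $\mu(x)\leq\mu^*$ for all uniform $x$, with equality for the uniform allocation $x^Z$ that pays only $Z$.
Thus $\mu(\eta)=\mu^*$.
If $\eta_Z=0$, then by monotonicity some $S\supseteq Z$ has $\ex(\eta,S)=\mu^*$, whereas $\ex(x^Z,S)\geq0$.
The allocation $(\eta+x^Z)/2$ has no excess below $\mu^*$, and it has fewer coalitions of excess $\mu^*$ than $\eta$ has.
This contradicts the definition of $\eta$.
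\end{proof}

We apply Lemma~\ref{lem:temp} twice.
Let $G$ be a cubic graph with $m$ edges, and hence $2m/3$ vertices.
Deciding whether $G$ has a proper edge colouring with colours in $\mathbb Z_3$ is NP-complete~\cite{Hol81}.

\begin{lemma}\label{lem:frac}
For every fixed non-integer rational $r>0$, computing the nucleolus of $(\{1\},\{r\})$-games is NP-hard.
\end{lemma}

\begin{proof}
Let $p\geq2$ be the denominator of $r$ in lowest terms.
Choose positive integers $n_0$ and $k$ with $n_0r=k+1/p$.
All public arcs below have capacity $r\geq1/p$.

The template has $pm$ \emph{supply vertices} $(e,i)$, for $e\in E(G)$ and $1\leq i\leq p$.
It has $pm$ \emph{demand vertices}, namely $(u,\gamma)$ for $u\in V(G)$ and $\gamma\in\mathbb Z_3$, and $(e,i)'$ for $e\in E(G)$ and $3\leq i\leq p$.
Each supply vertex has $n_0$ public arcs from $s$, and each demand vertex has $n_0$ public arcs to $t'$.
Pair the supply vertices with the demand vertices arbitrarily, and join each pair by a \emph{direct link} of weight $3k$.
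For each edge $e=uu'$, add a vertex $a_e$ with a public arc from each $(e,i)$.
For each colour $\gamma$, add a \emph{colour link} of weight one from $a_e$ to a new vertex $b_{e,\gamma}$.
Add public arcs from $b_{e,\gamma}$ to the $p$ vertices $(u,\gamma),(u',\gamma),(e,3)',\ldots,(e,p)'$.

Send $k$ along each direct link and $1/3$ along each colour link, split equally at $b_{e,\gamma}$.
This extends to a flow that saturates all arcs at $s$ and $t'$.
So $F=m(pk+1)$, the weights sum to $3F$, and every maximum flow saturates these arcs.

A proper colouring gives a pattern, with $k$ on the direct links and $1$ on the colour link chosen for each edge.
The three cyclic shifts of the colouring give patterns with average $w/3$.

Conversely, let $w/3$ be a convex combination of patterns.
A pattern is at most $k$ on every direct link, where $w/3$ equals $k$.
So some pattern equals $k$ on all direct links.
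In its flow, $a_e$ receives one unit and passes it to a single vertex $b_{e,\gamma}$.
Give $e$ this colour $\gamma$.
Every demand vertex accepts only $1/p$ beyond its direct link, so $b_{e,\gamma}$ sends exactly $1/p$ to each of its $p$ out-neighbours.
Hence no two edges at a vertex $u$ have the same colour.
The game has polynomial size, and Lemma~\ref{lem:temp} completes the proof.
\end{proof}

\begin{lemma}\label{lem:two}
Computing the nucleolus is NP-hard when two public arcs have capacity $1/2$ and all other arcs have capacity one.
\end{lemma}

\begin{proof}
Public arcs have capacity one unless stated otherwise.
For each $e\in E(G)$ and $\gamma\in\mathbb Z_3$, take a \emph{diamond} with vertices $i,a,b,o$ and public arcs
\[
(i,a),\quad(a,o),\quad(i,b),\quad(b,o),\quad(a,t'),\quad(o,t').
\]
Order the diamonds arbitrarily, and join the vertex $o$ of each to the vertex $i$ of the next by a public arc, called a \emph{connector}.
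Add a public arc $(s,s_0)$, a link $(s_0,o_0)$ of weight three, and a connector from $o_0$ to the vertex $i$ of the first diamond.
The two arcs of capacity $1/2$ lead to $t'$ from $o_0$ and from the vertex $o$ of the last diamond.

Next add vertices $(u,\gamma)$ for $u\in V(G)$ and $\gamma\in\mathbb Z_3$, each with one public arc from $s$.
Add a vertex for each $e\in E(G)$, with four public arcs from $s$.
For $e=uu'$, the diamond of $(e,\gamma)$ receives links of weight one from $(u,\gamma)$ to $i$ and from $(u',\gamma)$ to $o$.
It also receives links of weight two from $e$ to $a$ and to $b$.
The total capacity is $6m+1$ both at $s$ and at $t'$, and the weights sum to $18m+3$.

Consider a diamond whose unit arcs to $t'$ are saturated, and where $1/2$ enters at $i$ from the connector and another $1/2$ leaves at $o$.
Write $g_i,g_a,g_b,g_o$ for the flows on its links.
Flow conservation reads
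\begin{equation}\label{eq:dia}
\begin{aligned}
f(i,a)+f(i,b)&=g_i+\tfrac12, &\qquad f(a,o)&=f(i,a)+g_a-1,\\
f(a,o)+f(b,o)+g_o&=\tfrac32, & f(b,o)&=f(i,b)+g_b.
\end{aligned}
\end{equation}
Two solutions are the following \emph{states}:
\begin{align*}
\text{on:}&\quad(g_i,g_a,g_b,g_o)=(1,0,0,1),\quad f(i,a)=1,\ f(a,o)=0,\ f(i,b)=f(b,o)=\tfrac12;\\
\text{off:}&\quad(g_i,g_a,g_b,g_o)=(0,1,1,0),\quad f(i,b)=0,\ f(b,o)=1,\ f(i,a)=f(a,o)=\tfrac12.
\end{align*}
Mixing them with coefficients $1/3$ and $2/3$ in every diamond yields a flow that saturates all arcs at $s$ and $t'$.
Hence $F=6m+1$, and we have a template.
A proper colouring gives a pattern in which the diamond of $(e,\gamma)$ is on exactly when $e$ has colour $\gamma$.
Its three cyclic shifts have average $w/3$.

Conversely, let $w/3$ be a convex combination of patterns.
In a maximum flow that is integral on the links, the first connector carries $1/2$.
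By induction, every connector carries $1/2$ modulo one, and hence exactly $1/2$.
So~\eqref{eq:dia} holds in every diamond, and it gives $g_b\leq1$.
If $g_a=0$ and $g_b=1$, then $f(i,a)=1$ and $f(i,b)=0$, which violates the first equation.
Thus every pattern has $g_b\leq g_a$.
These two links have equal weight, so every pattern in the combination has $g_a=g_b\in\{0,1\}$.
By~\eqref{eq:dia}, the value $0$ forces the state on, and the value $1$ forces the state off.
Conservation at $e$ now shows that exactly one of its three diamonds is on.
Conservation at the vertices $(u,\gamma)$ shows that the resulting colouring is proper.
We conclude by Lemma~\ref{lem:temp}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:dich} and~\ref{thm:tight}}\label{sub:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $\mathcal A$ has two elements, scale them to coprime integers $p<q$.
Lemma~\ref{lem:split} with completion~(b) gives hardness for balanced games without public arcs.
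Otherwise, scale so that $\mathcal A=\{1\}$.
Part~(i) follows from Theorem~\ref{thm:alg} and Lemma~\ref{lem:frac}.
The positive half of~(ii) is Theorem~\ref{thm:bal}.

It remains to treat balanced games when $\mathcal B$ contains a number $p/q<1$, written in lowest terms.
Take the network with completion~(b), and replace every thin arc by a private arc of capacity $q$ followed by a public arc of capacity $p$.
The game does not change.
Dividing all capacities by $q$ gives a balanced $(\{1\},\{p/q\})$-game, to which Lemma~\ref{lem:split} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Take $p=1$, $q=2$ and completion~(a), so that $\ell=2$.
The only arcs of non-unit capacity are the two arcs of $Z$ and at most one arc for each of the $|U|+5$ switches.
Thus $h\leq|U|+7$, and~(i) follows from Lemma~\ref{lem:split} and the lower bound of~\cite{Cyg16}.
Part~(ii) is Lemma~\ref{lem:two}.
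\end{proof}

\section{Simple flow games and linear programming}\label{sec:lp}

We now return to simple games.
We first show that their nucleolus encodes a minimum fractional feedback arc set of an arbitrary digraph.
We then express any linear system as such a problem.
For an integer system $Az=b$, $z\geq0$, let $L$ be the number of rows and columns plus the total binary length of the non-zero entries of $A$ and $b$.
By duality, solving such systems is as general as solving linear programs.

\begin{theorem}\label{thm:lp}
From a system $Az=b$, $z\geq0$, one can construct in logarithmic space a simple flow game with $O(L)$ arcs that has the following property.
Given its nucleolus, $O(L)$ arithmetic operations decide whether the system is feasible and, if so, produce a solution.
In particular, computing the nucleolus of simple flow games is P-hard.
\end{theorem}

\subsection{Fractional feedback arc sets}

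Let $H=(W,Q)$ be a loopless digraph with $Q\neq\emptyset$ and positive integer arc weights $w$.
A \emph{fractional feedback arc set} is a vector $y\in\mathbb R^Q_+$ with $y(C)\geq1$ for every directed cycle $C$.
Let $\tau$ be the minimum of $w^\top y$ over these vectors, and put
\[
\omega=w(Q),\qquad\varepsilon=\frac{2\omega}{3(2\omega+\tau)}\leq\frac13.
\]
We build a simple network on the vertices $s,t$, those of $W$, and $e^+,e^-$ for $e\in Q$.
For each $e=(u,u')\in Q$, it contains
\begin{itemize}
\item a bundle of $3w_e$ private arcs $(u,e^+)$ and a bundle of $3w_e$ private arcs $(u',e^-)$;
\item $2w_e$ public copies of each of $(s,u)$, $(s,u')$, $(e^+,t)$ and $(e^-,t)$;
\item one public arc $(e^+,e^-)$.
\end{itemize}
Every $s$-$t$ path has exactly one private arc, and $v(N)=F$ with $F=4\omega$.
Let $\eta_e^+$ and $\eta_e^-$ be the nucleolus payoffs of an arc in the bundles entering $e^+$ and $e^-$.

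\begin{lemma}\label{lem:fas}
We have $\eta_e^+=1-\varepsilon$ for all $e\in Q$, and $\bigl((\eta_e^+-\eta_e^-)/\varepsilon\bigr)_{e\in Q}$ is a fractional feedback arc set of minimum weight.
\end{lemma}

\begin{proof}
A vector that pays $1-\rho_e^\pm$ to each arc of the corresponding bundle is an allocation if and only if
\begin{equation}\label{eq:budget}
\sum_{e\in Q}w_e(\rho_e^++\rho_e^-)=\frac{2\omega}3=\varepsilon(2\omega+\tau).
\end{equation}
Call a coalition \emph{basic} if it contains exactly two thirds of every bundle.
A basic coalition has value $F$, so its excess is $-F/3$ under every such allocation.

Let $y$ be a minimum weight fractional feedback arc set, and note that $y\leq1$.
Define an allocation $x$ by $\rho_e^+=\varepsilon$ and $\rho_e^-=\varepsilon(1+y_e)$.
Its payoffs $x_e^\pm$ are at least $1-2\varepsilon\geq\varepsilon$.
We claim that every non-basic coalition $S$ has $\ex(x,S)\geq-F/3+\varepsilon$.

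Let $S$ have $n_e^\pm$ arcs in the bundles, and let an integer maximum flow $f$ of $S$ use $f_e^\pm$ of them.
Put $g_e=2w_e-f_e^-$, which is non-negative by the capacity leaving $e^-$.
Since $|f|=\sum_{e,\pm}f_e^\pm$ and $F/3=\varepsilon(F+2\tau)$,
\[
\ex(x,S)+\frac F3=\sum_{e,\pm}x_e^\pm(n_e^\pm-f_e^\pm)+\varepsilon(F-|f|)+\varepsilon\sum_ey_eg_e.
\]
All three terms are non-negative, and each of the first two is zero or at least $\varepsilon$.
Suppose that both are zero.
Then all arcs at $s$ and $t$ are saturated, so $n_e^\pm=f_e^\pm=2w_e\pm g_e$.
Conservation at the vertices of $W$ says that $g$ is a circulation in $H$.
It is integral and non-negative, and it is non-zero because $S$ is not basic.
Hence $y^\top g\geq1$, which proves the claim.

The basic coalitions have excess $-F/3$ under both $x$ and $\eta$, and $\theta(\eta)$ is lexicographically at least $\theta(x)$.
It follows that every non-basic, non-empty proper coalition has excess at least $-F/3+\varepsilon$ under $\eta$ as well.
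From now on, let $\rho_e^\pm=1-\eta_e^\pm$.

Removing one arc from a basic coalition lowers its value by one.
This gives $\rho_e^\pm\geq\varepsilon$.
Next let $C$ be a directed cycle of $H$.
In a basic coalition, exchange one arc entering $e^-$ for one arc entering $e^+$, for each $e\in C$.
The value remains $F$, by using the arcs $(e^+,e^-)$.
This gives $\sum_{e\in C}(\rho_e^--\rho_e^+)\geq\varepsilon$.
Consequently $y'_e=\rho_e^-/\varepsilon-1$ defines a fractional feedback arc set, and
\[
\sum_{e\in Q}w_e(\rho_e^++\rho_e^-)\geq\varepsilon\omega+\varepsilon(\omega+w^\top y')\geq\varepsilon(2\omega+\tau).
\]
By~\eqref{eq:budget}, equality holds throughout.
So $\rho_e^+=\varepsilon$ for all $e$, and $y'$ has minimum weight.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lp}}

The first step below follows the encodings of linear programs by Itai~\cite{Ita78} and by Pr\r{u}\v{s}a and Werner~\cite{PW19}.

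\begin{proof}
We first pass to a system in non-negative variables in which every equation says that two or three distinct variables sum to one, and the three-term equations have no variable in common.

Introduce a variable $o$ with $o+o=o$, so that $o=0$.
Introduce $u_0,\ldots,u_{2L}$ with $u_i+u_i=u_{i+1}$ and $u_{2L}+o=1$, so that $u_0=2^{-2L}$.
Replace $Az=b$ by $Az'=u_0b$, and move all negative terms to the other side.
Evaluate both sides by repeated doubling and addition, with a new variable for each intermediate result.
Express equality of the two sides by adding $o$ to one of them.
This takes $O(L)$ equations of the form $\alpha+\beta=\gamma$.
If the original system is feasible, Cramer's rule gives a solution with entries at most $2^L$.
The absolute values in each row of $[A\,|\,b]$ sum to at most $2^L$.
Hence we may require all variables to lie in $[0,1]$.

Give every variable $\xi$ a complement $\bar\xi$ with $\xi+\bar\xi=1$, and rewrite $\alpha+\beta=\gamma$ as $\alpha+\beta+\bar\gamma=1$.
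Replace each occurrence of a variable in a three-term equation by a fresh copy, with an equation saying that the copy and the complement of that variable sum to one.
The new system has the required form, and it has $R=O(L)$ equations.
It is feasible exactly when the original one is, and each of its solutions gives $z=z'/u_0$.

We now define $H$.
For each variable $\xi$, take an arc $(\xi^{\rm in},\xi^{\rm out})$ whose weight is the number of equations containing $\xi$.
For each equation, join the arcs of its variables into a directed cycle by new \emph{joining arcs} of weight two.
Let $y$ be a fractional feedback arc set.
Adding the constraints of the $R$ equation cycles gives
\[
w^\top y\geq R+y(\text{joining arcs}).
\]
So $w^\top y\geq R$, and equality implies that $y$ vanishes on the joining arcs and solves the system.

Conversely, extend a solution of the system by zero on the joining arcs.
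This vector has weight $R$.
A cycle through a joining arc of a two-term equation contains the arcs of both its variables, and so has total at least one.
Any other cycle is the cycle of a three-term equation, because these equations are disjoint.
Thus the vector is a fractional feedback arc set.

We have shown that the system is feasible if and only if $\tau=R$, and that every optimal $y$ then yields a solution.
By Lemma~\ref{lem:fas}, both $\tau$ and an optimal $y$ can be read from the nucleolus of a simple flow game with $O(\omega)=O(L)$ arcs.
Every step of the construction is local and needs only counters, so it runs in logarithmic space.
Finally, feasibility of linear systems is P-hard under such reductions~\cite{DLR79}.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have classified the complexity of the nucleolus of flow games for all sets of private and public capacities, with and without the assumption of a non-empty core.
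The algorithm behind the tractable cases has an optimal dependence on the number of non-unit private arcs under SETH.

The word ``combinatorial'' has no formal definition, so Theorem~\ref{thm:lp} does not formally exclude the algorithm sought in~\cite{LXF26}.
It shows that any such algorithm would solve general linear programs, with only a linear increase in instance size.

Our classification places no restriction on the underlying graph.
It would be interesting to know which of the hard cases become tractable on planar networks, or when $v(N)$ is bounded and the capacities are integers.

\end{document}
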